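\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\def\E{\mathbb{E}}

\begin{document}

\title{An Elementary Proof of the Poisson Approximation\\ for Rapidly Changing Arrival Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zheng, Honnappa, and Glynn showed that an arrival process whose rate fluctuates rapidly is approximately Poisson with a constant rate. They deduce this from a general limit theorem for point processes and their compensators. This note gives a one-page proof of the full statement that uses no limit theorem for point processes. Optional stopping shows that the original stream obeys a weak law of large numbers, and the Poisson limit then comes from the fact that rescaled geometric random variables are nearly exponential. We also obtain their first order corrections, for the arrival count and for the infinite-server queue, from a single identity.
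\end{abstract}

\section{Introduction}

Demand for a service seldom arrives at a constant rate, although most of the formulas available to a modeler presume that it does. Zheng, Honnappa, and Glynn (2018), hereafter ZHG, identified a regime in which this presumption does little harm: the rate oscillates on a time scale much shorter than the typical gap between arrivals. Their model thins a fixed stream of arrivals and speeds up time. Their main theorem says that if the compensator of the stream obeys a weak law of large numbers, then the resulting process converges to a constant rate Poisson process.

ZHG compute the compensator of the thinned process in an enlarged filtration, and then invoke the theorem that convergence of compensators implies Poisson convergence (Daley and Vere-Jones 1988, Theorem 13.4.IV). That theorem goes back to Brown (1978) and Kabanov, Liptser, and Shiryaev (1980), and it carries all of the difficulty. A second proof can be assembled from three classical results. The inequality of Lenglart (1977), applied to the predictable quadratic variation, transfers the law of large numbers from the compensator to the stream. The thinning theorem of R\'enyi (1956) and Belyaev (1963) then gives a Poisson limit for the associated random measures. Finally, convergence of random measures is converted into convergence of paths. Westcott (1976) gave a short proof of the thinning theorem. The textbook proof (Daley and Vere-Jones 2008, Proposition 11.3.I) uses generating functionals, as does the recent proof by Aldridge (2026) of a related limit for thinned superpositions.

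We follow the outline of this second route, but need none of the three results. When time is measured by the sum of the stream and its compensator, the compensated stream becomes a discrete time martingale with increments bounded by 2, so Chebyshev's inequality gives the law of large numbers. The joint distribution function of the retained arrival epochs can then be read off directly. Apart from the standard descriptions of a compensator and of the Skorohod topology, the proof uses only optional stopping, Chebyshev's inequality, Slutsky's lemma, and the continuous mapping theorem. It involves no enlarged filtration, quadratic variation, exponential martingale, transform, or tightness criterion.

The individual devices are old, and the contribution is the short, complete proof that they yield together. The law of large numbers is a weak form of L\'evy's extension of the Borel--Cantelli lemma, and stopping on an intrinsic clock is familiar in that setting; see Dubins and Freedman (1965). Geometric sums are R\'enyi's approach to thinning, and Serfozo (1977) treats thinning through compositions and inverses. Aligning jump times by a piecewise linear time change is standard; see, for example, Erny (2020).

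Section 2 states and proves the main theorem (Theorem 1). The remaining sections are supplementary, and Theorem 1 does not depend on them. Section 3 gives a short derivation of the first order correction for the arrival count (Theorem 2) and comments on total variation. Section 4 deduces the correction for the infinite-server queue (Theorem 3). All references to ZHG are to the July 2018 arXiv version.

\section{Weak Convergence via the Arrival Epochs}

Let $N=(N(t):t\ge0)$ be a simple counting process, finite at finite times and adapted to a filtration $\mathcal F$. Let $A$ be its $\mathcal F$-compensator, with $N(0)=A(0)=0$. Thus $A$ is predictable, right continuous, and non-decreasing, and $M=N-A$ is a martingale. Recall the standard characterization of the compensator (Jacod and Shiryaev 2003, Theorem I.3.17):
\begin{equation}\label{comp}
\E\int_0^\infty H\,dN=\E\int_0^\infty H\,dA\qquad\text{for every predictable }H\ge0 .
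\end{equation}
For $0<\epsilon\le1$, let $\beta^\epsilon_1,\beta^\epsilon_2,\ldots$ be independent and identically distributed (iid) Bernoulli($\epsilon$) variables, independent of $N$, and put
\[
N_\epsilon(t)=\sum_{i=1}^{N(t/\epsilon)}\beta_i^\epsilon .
\]
When $N$ has intensity $\lambda(t)$, this is the model of ZHG for arrivals at the rapidly changing rate $\lambda(t/\epsilon)$. No intensity is assumed here, and $A$ may have jumps. We write $\Rightarrow$ for weak convergence and $\Delta x(s)=x(s)-x(s-)$.

\begin{assumption}
$A(t)/t\Rightarrow\lambda^*$ as $t\to\infty$, for some constant $\lambda^*\in(0,\infty)$.
\end{assumption}

The path space $D[0,\infty)$ carries the Skorohod $J_1$ topology. In it, $x_n\to x$ if and only if for each $b<\infty$ there are increasing homeomorphisms $\gamma_n$ of $[0,\infty)$ such that $\gamma_n(s)\to s$ and $x_n(\gamma_n(s))\to x(s)$, uniformly in $s\le b$ (Ethier and Kurtz 1986, Section 3.5).

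\begin{theorem}[ZHG, Theorem 1]
Under Assumption 1, $N_\epsilon\Rightarrow N_0$ in $D[0,\infty)$ as $\epsilon\downarrow0$, where $N_0$ is a Poisson process of rate $\lambda^*$.
\end{theorem}

\begin{proof}
\emph{Step 1: $N(t)/t\Rightarrow\lambda^*$.}
We first recall why $\Delta A\le1$. The process $H(s)=I(\Delta A(s)>1,\ N(s-)<n)$ is predictable, it is nonzero at only finitely many points of each bounded interval, and $\int H\,dN\le n$. So \eqref{comp} gives
\[
\E\sum_s H(s)\,(\Delta A(s)-\Delta N(s))=0 .
\]
Every term with $H(s)=1$ is strictly positive, so almost surely there are no such terms. Since $n$ is arbitrary, $\Delta A\le 1$, and therefore $|\Delta M|\le1$.

Now fix $t>0$, put $C=N+A$, and consider the bounded stopping times
\[
\tau_j=t\wedge\inf\{s\ge0:C(s)\ge j\},\qquad j=0,1,2,\ldots
\]
If $\tau_{j-1}<\tau_j$, then $C(\tau_{j-1})\ge j-1$ and $C(\tau_j-)\le j$, so
\[
|M(\tau_j)-M(\tau_{j-1})|\le C(\tau_j-)-C(\tau_{j-1})+|\Delta M(\tau_j)|\le2 .
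\]
By optional stopping these increments are martingale differences. They are therefore orthogonal, and $\E M(\tau_n)^2\le4n$.

Let $0<\delta<1$ and $n=\lceil(2\lambda^*+3)t\rceil$. If $A(t)\le(\lambda^*+1)t$ and $|M(\tau_n)|<\delta t$, then
\[
C(\tau_n)=2A(\tau_n)+M(\tau_n)<n,
\]
which forces $\tau_n=t$ and hence $|M(t)|<\delta t$. By Chebyshev's inequality and Assumption 1,
\[
P(|M(t)|\ge\delta t)\le P(A(t)>(\lambda^*+1)t)+\frac{4n}{\delta^2t^2}\to0
\]
as $t\to\infty$. Thus $N(t)/t=A(t)/t+M(t)/t\Rightarrow\lambda^*$. In particular, $N(t)\uparrow\infty$ almost surely.

\medskip
\emph{Step 2: the arrival epochs converge.}
Let $S_k^\epsilon$ be the index of the $k$th one in the sequence $\beta^\epsilon$. The gaps between these indices are iid, and
\[
P(\epsilon S_1^\epsilon>y)=(1-\epsilon)^{\lfloor y/\epsilon\rfloor}\to e^{-y},\qquad y\ge0 .
\]
Hence $(\epsilon S^\epsilon_k)_{k\le m}\Rightarrow(\Gamma_k)_{k\le m}$ for each $m$, where the $\Gamma_k$ are the partial sums of iid exponential variables of mean one.

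The $k$th jump time $T_k^\epsilon$ of $N_\epsilon$ satisfies $T_k^\epsilon\le t$ exactly when $S_k^\epsilon\le N(t/\epsilon)$. For $t_1,\ldots,t_m>0$, Step 1 gives $\epsilon N(t_k/\epsilon)\Rightarrow\lambda^*t_k$. These limits are constants and each $\Gamma_k$ has a density, so Slutsky's lemma yields
\[
P(T_k^\epsilon\le t_k,\ k\le m)=P(\epsilon S_k^\epsilon-\epsilon N(t_k/\epsilon)\le0,\ k\le m)\to P(\Gamma_k/\lambda^*\le t_k,\ k\le m).
\]
Thus $(T_k^\epsilon)_{k\ge1}\Rightarrow(\Gamma_k/\lambda^*)_{k\ge1}$ in the product topology. The limit is the sequence of jump times of $N_0$.

\medskip
\emph{Step 3: the paths converge.}
Almost surely, the sequences in Step 2 lie in the set of sequences $0<a_1<a_2<\cdots$ that tend to infinity. By the continuous mapping theorem, it suffices to show that the counting path $x_a(s)=\sum_kI(a_k\le s)$ is a continuous function of $a$ on this set.

Suppose that $a^n\to a$ coordinatewise. Given $b$, choose $m$ with $a_m\ge b$. Let $\gamma_n$ fix $0$, send $a_k$ to $a_k^n$ for $k\le m$, be linear between these points, and have slope one beyond $a_m$. Then $x_{a^n}\circ\gamma_n=x_a$ on $[0,b]$, and
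\[
\sup_{s\ge0}|\gamma_n(s)-s|=\max_{k\le m}|a_k^n-a_k|\to0 .
\]
Hence $x_{a^n}\to x_a$ in $D[0,\infty)$.
\end{proof}

The proof never uses the independence of $\beta^\epsilon$ and $N$. Theorem 1 therefore holds for any joint distribution of the two, provided that $\beta^\epsilon$ is itself an iid Bernoulli($\epsilon$) sequence.

Predictability, which is part of the definition of a compensator, is used only to show that $\Delta A\le1$. It cannot be dropped. Take $N(t)=\lfloor t\rfloor$ and $A(t)=\sum_{j\le t}(1+\xi_j)/2$, where the $\xi_j$ are independent and equal $2^j$ with probability $2^{-j}$ and zero otherwise. Then $N-A$ is a martingale and $A(t)/t\to1/2$, while the limit of $N_\epsilon$ has rate one.

\section{A First Order Correction for the Distribution of $N_\epsilon(t)$}

ZHG refine Theorem 1 when the arrival rate is driven by a Markov process. Let $X$ be a time-homogeneous Markov process with jointly measurable paths, started at $x$, and write $P_uh(x)=\E_xh(X(u))$.

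\begin{assumption}
Given $X$, the process $N_\epsilon$ is Poisson with rate $f(X(s/\epsilon))$, where $f\ge0$ is bounded and measurable. There are a probability $\pi$ with $\lambda^*=\pi f>0$, a finite function $v\ge1$ with $\pi v<\infty$, and constants $d,\alpha>0$ such that
\[
|P_uh-\pi h|\le d\,e^{-\alpha u}v\qquad\text{whenever }|h|\le v\text{ and }u\ge0 .
\]
\end{assumption}

Put $f_c=f-\lambda^*$ and $\|f\|=\sup f$. Assumption 2 gives
\begin{equation}\label{erg}
|P_uf_c|\le d\,\|f\|e^{-\alpha u}v,\qquad \sup_{u\ge0}P_uv(x)<\infty .
\end{equation}
We may therefore define $g=\int_0^\infty P_uf_c\,du$ and $\sigma^2=2\pi(f_cg)$.

ZHG use a third order Taylor expansion and estimate three moments, first for the count and then for the queue. Applying the fundamental theorem of calculus twice, a standard device in averaging theory, covers both cases and requires no third moment.

\begin{theorem}
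Let Assumption 2 hold and fix $t>0$. Let $w$ be continuous on $[0,t]$, let $\phi\in C^2(\mathbb R)$, and put $\mu=\lambda^*\int_0^tw(s)\,ds$. Then, as $\epsilon\downarrow0$,
\[
\E_x\phi\Big(\int_0^tw(s)f(X(s/\epsilon))\,ds\Big)
=\phi(\mu)+\epsilon\Big[\phi'(\mu)w(0)g(x)+\frac{\sigma^2}{2}\phi''(\mu)\int_0^tw(s)^2ds\Big]+o(\epsilon).
\]
\end{theorem}

\begin{proof}
Let $Y(r)=\int_0^rw(s)f_c(X(s/\epsilon))\,ds$, which is bounded uniformly in $\epsilon$ and $r\le t$. The argument of $\phi$ is $\mu+Y(t)$, and
\[
\phi(\mu+Y(t))=\phi(\mu)+\phi'(\mu)Y(t)+\int_0^t\!\int_r^t\phi''(\mu+Y(r))\,Y'(r)Y'(s)\,ds\,dr .
\]
Take expectations, apply the Markov property at time $r/\epsilon$, and substitute $s=r+\epsilon u$. With $F_u=f_c\,P_uf_c$, and with $w$ set to zero beyond $t$, we obtain
\begin{align}
\frac{\E_x\phi(\mu+Y(t))-\phi(\mu)}{\epsilon}
&=\phi'(\mu)\int_0^\infty w(\epsilon u)P_uf_c(x)\,du\nonumber\\
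&\quad+\int_0^t\!\int_0^\infty w(r)w(r+\epsilon u)\,\E_x\big[\phi''(\mu+Y(r))F_u(X(r/\epsilon))\big]\,du\,dr.\label{key}
\end{align}
By \eqref{erg}, both integrands are bounded by a constant multiple of $e^{-\alpha u}$, uniformly in $\epsilon$ and $r$.

Using \eqref{key} with $\phi(y)=(y-\mu)^2$ and with $r$ in place of $t$ shows that $\E_xY(r)^2=O(\epsilon)$, so $Y(r)\Rightarrow0$. Now return to a general $\phi$. Since $F_u$ is bounded, the expectation on the right of \eqref{key} tends to $\phi''(\mu)\,\pi F_u$ for each $u\ge0$ and $r>0$. Dominated convergence and the identity $\int_0^\infty\pi F_u\,du=\sigma^2/2$ complete the proof.
\end{proof}

Suppose that $w\ge0$ and $\mu>0$, and that $Z_\epsilon$ is, given $X$, Poisson with mean $\int_0^tw(s)f(X(s/\epsilon))\,ds$. Following ZHG, take $\phi(y)=e^{-y}y^k/k!$. Theorem 2 gives
\begin{align}
P_x(Z_\epsilon=k)=\frac{e^{-\mu}\mu^k}{k!}\bigg\{1&+\epsilon\Big(\frac k\mu-1\Big)w(0)g(x)\nonumber\\
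&+\frac{\epsilon\sigma^2}{2}\Big(1-\frac{2k}{\mu}+\frac{k(k-1)}{\mu^2}\Big)\int_0^tw(s)^2ds\bigg\}+o(\epsilon).\label{pmf}
\end{align}
For $w\equiv1$ we have $Z_\epsilon=N_\epsilon(t)$ and $\mu=\lambda^*t$, and \eqref{pmf} is Theorem 3 of ZHG.

We do not reprove Theorem 2 of ZHG, because it needs a correction. It asserts that the total variation distance between the laws of $N_\epsilon$ and $N_0$ on $[0,t]$ has a limit that is positive unless $f$ is $\pi$-almost everywhere constant. In fact the limit is zero. At a path with jump times $0<s_1<\cdots<s_n\le t$, the density of the first law with respect to the second is
\[
\E_x\Big[e^{-Y(t)}\prod_{j=1}^n\frac{f(X(s_j/\epsilon))}{\lambda^*}\Big],
\]
where $w\equiv1$. The factor $e^{-Y(t)}$ is uniformly bounded and tends to one in probability. The product is also uniformly bounded, and its mean tends to one by the Markov property, Assumption 2, and induction on $n$. So the density tends to one, and Scheff\'e's lemma gives convergence in total variation. The calculation in ZHG does not average the likelihood ratio over $X$, and so it compares the joint laws of $(X,N_\epsilon)$ and $(X,N_0)$.

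\section{A First Order Correction for the Infinite-Server Queue}

Let $Q_\epsilon(t)$ be the number of customers present at time $t$ in an initially empty infinite-server queue fed by $N_\epsilon$. The service times are iid, independent of $(X,N_\epsilon)$, and have a continuous distribution function $K$. Write $\bar K=1-K$.

\begin{theorem}
Under Assumption 2, for each $t>0$ the expansion \eqref{pmf} holds for $Z_\epsilon=Q_\epsilon(t)$, with
\[
\mu=\lambda^*\int_0^t\bar K(s)\,ds,\qquad w(0)=\bar K(t),\qquad \int_0^tw(s)^2ds=\int_0^t\bar K(s)^2ds .
\]
\end{theorem}

\begin{proof}
A customer who arrives at time $s\le t$ is still present at time $t$ with probability $w(s)=\bar K(t-s)$, independently of the other customers. Given $X$, the count $Q_\epsilon(t)$ is therefore Poisson with mean $\int_0^tw(s)f(X(s/\epsilon))\,ds$. The function $w$ is continuous, and $\mu>0$ because $\bar K(0)=1$. So \eqref{pmf} applies.
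\end{proof}

When $K$ has a density, integration by parts gives
\[
\sigma^2\int_0^t\bar K(s)^2ds=\sigma^2t\bar K(t)^2+2\sigma^2\int_0^ts\bar K(s)K'(s)\,ds .
\]
This is the constant $\eta^2$ of ZHG, and we recover their Theorem 4.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aldridge, M. (2026). The law of thin processes: a law of large numbers for point processes. \emph{Statist. Probab. Lett.} 232, 110653.

Belyaev, Yu. K. (1963). Limit theorems for dissipative flows. \emph{Theory Probab. Appl.} 8, 165--173.

Brown, T. (1978). A martingale approach to the Poisson convergence of simple point processes. \emph{Ann. Probab.} 6, 615--628.

Daley, D. J., and D. Vere-Jones (1988). \emph{An Introduction to the Theory of Point Processes}. Springer.

Daley, D. J., and D. Vere-Jones (2008). \emph{An Introduction to the Theory of Point Processes}, Vol. II, 2nd ed. Springer.

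Dubins, L. E., and D. A. Freedman (1965). A sharper form of the Borel--Cantelli lemma and the strong law. \emph{Ann. Math. Statist.} 36, 800--807.

Erny, X. (2020). A convergence criterion for systems of point processes from the convergence of their stochastic intensities. arXiv:2003.11400.

Ethier, S. N., and T. G. Kurtz (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.

Jacod, J., and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Kabanov, Yu. M., R. Sh. Liptser, and A. N. Shiryaev (1980). Some limit theorems for simple point processes (a martingale approach). \emph{Stochastics} 3, 203--216.

Lenglart, E. (1977). Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e B} 13, 171--179.

R\'enyi, A. (1956). A characterization of Poisson processes (in Hungarian). \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 1, 519--527.

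Serfozo, R. F. (1977). Compositions, inverses and thinnings of random measures. \emph{Z. Wahrsch. Verw. Gebiete} 37, 253--265.

Westcott, M. (1976). Simple proof of a result on thinned point processes. \emph{Ann. Probab.} 4, 89--90.

Zheng, Z., H. Honnappa, and P. W. Glynn (2018). Approximating systems fed by Poisson processes with rapidly changing arrival rates. arXiv:1807.06805. A later version appeared in \emph{Oper. Res.} 69 (2021), 1566--1574.

\endgroup
\end{document}
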